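\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transverse Hilbert schemes and partial fractions]{Transverse Hilbert schemes, Poisson pencils, and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Bielawski's bi-Poisson characterisation of transverse Hilbert schemes, by expanding the inverse of the Poisson pencil in partial fractions. We also show that the assumption on symplectic foliations has to be made for the whole pencil at once, and that it is then necessary as well as sufficient.
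\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $S$ be a complex symplectic surface and $\pi:S\to\cx$ a holomorphic submersion. The subschemes of $S$ of length $n$ which are embedded into $\cx$ by $\pi$ form a symplectic manifold $S^{[n]}_\pi$, introduced by Atiyah and Hitchin \cite[Ch.~6]{AH} in their study of monopoles. Bielawski \cite{Bi} pointed out that $S^{[n]}_\pi$ carries a pencil of Poisson structures, and he used this to characterise such manifolds. His result \cite[Theorem 2.8]{Bi} concerns a holomorphic bi-Poisson manifold $(M^{2n},\Pi_1,\Pi_2)$ such that $\Pi_1$ is symplectic and the coefficients of the Pfaffian polynomial define a submersion $M\to\cx^n$. It asserts that $M$ has a local bi-Poisson biholomorphism to some $S^{[n]}_\pi$, provided that the degeneracy loci $D_\lambda$ of $\Pi_2-\lambda\Pi_1$ have simple symplectic foliations.
\par
Our aim is a direct proof of this theorem. As in \cite{Bi}, the surface is a space of symplectic leaves of the $D_\lambda$, and a point of $M$ is sent to the $n$ leaves through it. The main task is to show that this map is locally invertible and preserves both brackets. In \cite{Bi} this is done by building an inverse from action-angle coordinates on both sides. The argument relies on the structure of log-symplectic forms \cite{GMP}, on the Magri--Morosi involution theorem \cite{MM}, and on the normal form of Fernandes \cite{Rui}. We need none of these. We observe instead that $(\lambda\Pi_1-\Pi_2)^{-1}$ is a rational function of $\lambda$, so it is determined by its residues, and that the residues are the symplectic form of the surface. The map therefore preserves the inverse of the pencil. In particular it is symplectic, and local invertibility is automatic.
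\par
The hypothesis needs one correction. The symplectic foliations of the $D_\lambda$ fit together into a foliation $\sF$ of $\bigcup_\lambda\{\lambda\}\times D_\lambda$. The statement in \cite{Bi} asks for simplicity separately for each $\lambda$, whereas the proof uses simplicity of $\sF$. The first condition does not imply the second, and with the first one the statement is false for every $n\geq 2$, as we show in \S\ref{counter}. We prove that the conclusion holds \emph{if and only if} $\sF$ is simple (Theorem \ref{main}), so that every case in which it is true is covered. Locally on $M$ no assumption on the foliations is needed (Corollary \ref{local}). We do not discuss the hyperk\"ahler applications given in \cite{Bi}.
\par
Several earlier works are close to this one. The local description of generic even-dimensional bi-Hamiltonian manifolds as Hilbert schemes of a surface of leaves goes back to Gelfand and Zakharevich \cite{GZ}. Hurtubise \cite{Hur} obtained a surface from an integrable system by dividing a family of curves by the kernel of a closed $2$-form of rank two. Lora Lamia Donin \cite{Nicc} recovered $S$ from an endomorphism of the tangent bundle of $S^{[n]}_\pi$. Finally, Bolsinov, Konyaev, and Matveev \cite{BKM} found a real-analytic local normal form under the same submersion assumption, by solving an overdetermined system of partial differential equations. Corollary \ref{local} is a holomorphic counterpart of their theorem.

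\section{Transverse Hilbert schemes and Poisson pencils}

All maps and tensors are holomorphic, and manifolds are Hausdorff (but see Remark \ref{nonH}). Bivectors and $2$-forms are viewed as skew-symmetric maps $T^\ast M\to TM$ and $TM\to T^\ast M$. A foliation is \emph{simple} if its leaves are the connected components of the fibres of a submersion. We do not require these fibres to be connected.

\subsection{Maps to a transverse Hilbert scheme\label{hilb}}

Let $(S,\omega)$ be a symplectic surface with a submersion $\pi:S\to\cx$. Identify $\cx^n$ with the space of monic polynomials of degree $n$, and let $\pi^{[n]}:S^{[n]}_\pi\to\cx^n$ send a subscheme $D$ to the equation of $\pi(D)$.
\par
The manifold $S^{[n]}_\pi$ has dimension $2n$, and its bi-Poisson structure $(\hat\Pi_1,\hat\Pi_2)$ is defined as follows. On the dense open set where $D$ consists of distinct points $x_1,\dots,x_n$, it is locally isomorphic to $S^n$, and $\hat\Pi_1$, $\hat\Pi_2$ are the sums of $n$ copies of $\omega^{-1}$ and of $\pi\cdot\omega^{-1}$, respectively. Both bivectors extend to all of $S^{[n]}_\pi$, and $\hat\Pi_1$ is symplectic \cite{Beau,Bot}. On this dense set the pencil $\hat P(\lambda)=\lambda\hat\Pi_1-\hat\Pi_2$ thus satisfies
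\begin{equation}\hat P(\lambda)^{-1}=\sum_{i=1}^n\frac{x_i^\ast\omega}{\lambda-\pi(x_i)}.\label{model}\end{equation}

Now let $p=(p_1,\dots,p_n)$ be a map from a manifold $M$ to $\cx^n$, and put
\begin{equation}\mu=\lambda^n+p_1\lambda^{n-1}+\dots+p_n,\qquad X=\{\mu=0\}\subset\cx\times M.\label{X}\end{equation}
The projection $\tau:X\to M$ is finite and flat, with $\tau_\ast\sO_X=\sO_M[\lambda]/(\mu)$. The rule $\Phi(m)=\rho(\tau^{-1}(m))$, understood scheme-theoretically, gives a bijection
\begin{equation}\bigl\{\rho:X\to S;\ \pi\circ\rho=\lambda\bigr\}\longleftrightarrow\bigl\{\Phi:M\to S^{[n]}_\pi;\ \pi^{[n]}\circ\Phi=p\bigr\}.\label{univ}\end{equation}
This is just the universal property of the Hilbert scheme. Indeed, a map $M\to S^{[n]}$ is a closed subspace $Z\subset S\times M$, finite and flat of degree $n$ over $M$. It belongs to the right-hand side exactly when $1,\pi,\dots,\pi^{n-1}$ is a basis of the direct image of $\sO_Z$ and $\mu(\pi)=0$ on $Z$. This says that $\pi\times{\rm id}$ maps $Z$ isomorphically onto $X$, i.e.\ that $Z$ is the graph of a map $\rho$ as on the left.

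\subsection{The inverse of a Poisson pencil\label{pencil}}

Let $(M^{2n},\Pi_1,\Pi_2)$ be a bi-Poisson manifold with $\Pi_1$ symplectic, so that $P(\lambda)=\lambda\Pi_1-\Pi_2$ is Poisson for every $\lambda\in\cx$. Its \emph{Pfaffian polynomial} is $\mu=\Pf P/\Pf\Pi_1$. It is monic of degree $n$, and its square is the characteristic polynomial of the recursion operator $\Pi_2\Pi_1^{-1}$. We define $p$ and $X$ by \eqref{X}. The fibre of $\lambda:X\to\cx$ is then the degeneracy locus $D_\lambda$ of $P(\lambda)$. For $M=S^{[n]}_\pi$ we have $p=\pi^{[n]}$, since $\mu=\prod(\lambda-\pi(x_i))$ on a dense set.
\par
Assume from now on that $p$ is a submersion. Write $d_M$ for the exterior derivative at fixed $\lambda$, and $\mu'$ for $\partial\mu/\partial\lambda$. Locally on $M$ there is a vector field $V$ with $Vp_n=1$ and $Vp_j=0$ for $j<n$. It satisfies $V\mu=1$. Hence $d_M\mu$ vanishes nowhere, $X$ is smooth, and $\lambda:X\to\cx$ is a submersion.
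\par
Let $M^\circ\subset M$ be the open set where the roots $\lambda_1,\dots,\lambda_n$ of $\mu$ are distinct. The maps $p$ and $\tau$ are open, so $M^\circ$ is dense in $M$ and $X^\circ=\tau^{-1}(M^\circ)$ is dense in $X$. The local sections $s_i(m)=(\lambda_i(m),m)$ of $\tau$ are local biholomorphisms, and their images cover $X^\circ$.

\begin{proposition} There is a closed $2$-form $\sigma$ on $X$ such that, on $M^\circ$,
\begin{equation}P(\lambda)^{-1}=\sum_{i=1}^n\frac{s_i^\ast\sigma}{\lambda-\lambda_i}.\label{partial}\end{equation}
It has rank $2$ everywhere, and its kernel at $(\lambda,m)$ is $0\oplus\im P(\lambda)_m$.\label{residue}
\end{proposition}
\begin{proof} Put $B=\mu P^{-1}$. In local coordinates, the entries of $B$ are, up to sign and the factor $1/\Pf\Pi_1$, the partial derivatives $\partial\Pf/\partial P_{jk}$. These are the Pfaffians of the principal submatrices of $P$ of size $2n-2$. Thus $B$ is a polynomial in $\lambda$ of degree less than $n$, whose coefficients are holomorphic $2$-forms on $M$. We regard it as a $2$-form on $\cx\times M$.
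\par
The inverse of a nondegenerate Poisson bivector is closed. Hence $d_M(B/\mu)=0$, i.e.\ $d_M\mu\wedge B=\mu\,d_MB$. Contracting with $V$ and setting $\alpha=i_VB$, we get
\begin{equation}B=d_M\mu\wedge\alpha\quad\text{at the points of $X$}.\label{B}\end{equation}
On vectors tangent to $X$ we have $d_M\mu=-\mu'd\lambda$. Therefore the form $\sigma=B|_X/\mu'$, defined on $X^\circ$, extends holomorphically to $X$, where it is locally given by
$$\sigma=(\alpha\wedge d\lambda)|_X.$$
By definition, $s_i^\ast\sigma=B(\lambda_i)/\mu'(\lambda_i)$ is the residue of $B/\mu$ at $\lambda_i$, so \eqref{partial} is the partial fraction expansion of $B/\mu$. Locally on $M^\circ$, this residue is the integral $\frac{1}{2\pi i}\oint P(\lambda)^{-1}d\lambda$ of closed forms over a fixed circle. Hence $\sigma$ is closed on $X^\circ$, and so on $X$.
\par
Finally, consider any point of $X$. Since $d_M\mu\neq0$, the chain rule shows that some $\partial\Pf/\partial P_{jk}$ is nonzero there. Hence $P$ has rank $2n-2$ and $B\neq0$. By \eqref{B}, the covectors $d_M\mu$ and $\alpha$ are independent, and their common kernel in $T_mM$ is $\ker B$. This space has dimension $2n-2$ and contains $\im P$, because $BP=\mu\,{\rm Id}=0$. So it equals $\im P$. Consequently $d\mu$, $\alpha$, $d\lambda$ are independent on $\cx\times M$, with common kernel $0\oplus\im P$, which proves the last claim.
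\end{proof}

The kernel of $\sigma$ therefore defines a foliation $\sF$ of $X$ of codimension $2$. Its leaves are the symplectic leaves of $P(\lambda)$ lying in $D_\lambda$, for all $\lambda\in\cx$. The function $\lambda$ is constant on the leaves, and $\sigma$ is closed and annihilates them. By Cartan's formula, both are locally pulled back under any submersion defining $\sF$.

\begin{remark} Up to sign, $\sigma$ is the Poincar\'e residue of the closed $3$-form $d\lambda\wedge P^{-1}$ along $X$. The same form is assembled in \cite{Bi} from the canonical $1$-forms of the log-symplectic structures $P(\lambda)$. The identity \eqref{partial} is not used there.
\end{remark}

\subsection{The characterisation}

We keep the assumptions of \S\ref{pencil}. It remains to compare \eqref{model} with \eqref{partial}.

\begin{proposition} Let $\rho$ and $\Phi$ correspond under \eqref{univ}. Then $\Phi$ is a local bi-Poisson biholomorphism if and only if $\rho^\ast\omega=\sigma$.\label{compare}
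\end{proposition}
\begin{proof} On $M^\circ$ we have $x_i\circ\Phi=\rho\circ s_i$, and so
$$\Phi^\ast\bigl(\hat P(\lambda)^{-1}\bigr)-P(\lambda)^{-1}=\sum_{i=1}^n\frac{s_i^\ast(\rho^\ast\omega-\sigma)}{\lambda-\lambda_i}.$$
If $\Phi$ is a local bi-Poisson biholomorphism, then the left-hand side is zero. Taking residues gives $\rho^\ast\omega=\sigma$ on $X^\circ$, hence on $X$.
\par
Conversely, if $\rho^\ast\omega=\sigma$, then the right-hand side is zero. The coefficients of $\lambda^{-1}$ and $\lambda^{-2}$ in the expansion at infinity give
$$\Phi^\ast\bigl(\hat\Pi_1^{-1}\bigr)=\Pi_1^{-1},\qquad \Phi^\ast\bigl(\hat\Pi_1^{-1}\hat\Pi_2\hat\Pi_1^{-1}\bigr)=\Pi_1^{-1}\Pi_2\Pi_1^{-1}$$
on $M^\circ$, and by continuity on $M$. The first equation shows that $d\Phi$ is everywhere invertible and takes $\Pi_1$ to $\hat\Pi_1$. The second then shows that it takes $\Pi_2$ to $\hat\Pi_2$.
\end{proof}

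\begin{theorem} Let $(M^{2n},\Pi_1,\Pi_2)$ be a holomorphic bi-Poisson manifold such that $\Pi_1$ is symplectic and the coefficients of the Pfaffian polynomial define a submersion $p:M\to\cx^n$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the foliation $\sF$, formed by the symplectic leaves of the degeneracy loci $D_\lambda$, is simple;
\item[(ii)] there are a symplectic surface $S$, a holomorphic submersion $\pi:S\to\cx$, and a local bi-Poisson biholomorphism $\Phi:M\to S^{[n]}_\pi$.
\end{itemize}\label{main}
\end{theorem}
\begin{proof} Assume (i), and let $\rho:X\to S$ be a submersion onto a surface which defines $\sF$. Suppose first that its fibres are connected, so that $S$ is the leaf space. Then $\lambda$ and $\sigma$ descend to a function $\pi$ and a $2$-form $\omega$ on $S$. Since $d\lambda$ and $\sigma$ vanish nowhere, $\pi$ is a submersion and $\omega$ is symplectic. Proposition \ref{compare} now gives (ii).
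\par
If the fibres are not connected, we pass to a space of germs, as in classical analytic continuation. The \'etal\'e space $E$ of $\sO_S\oplus\Omega^2_S$ is locally biholomorphic to $S$, is Hausdorff by the identity theorem, and carries a tautological function and $2$-form. Send $x\in X$ to the unique germ at $\rho(x)$ which pulls back to the germ of $(\lambda,\sigma)$ at $x$. This is a submersion of $X$ onto an open subset of $E$, to which $\lambda$ and $\sigma$ descend, and we conclude as before.
\par
Assume (ii). Since $\Phi$ preserves Pfaffian polynomials, $\pi^{[n]}\circ\Phi=p$. Thus $\Phi$ corresponds to a map $\rho:X\to S$, and $\rho^\ast\omega=\sigma$ by Proposition \ref{compare}. As $\sigma$ has rank $2$ everywhere, $\rho$ is a submersion with $\ker d\rho=\ker\sigma$.
\end{proof}

\begin{corollary} Whether or not $\sF$ is simple, every $m\in M$ has a neighbourhood which is bi-Poisson isomorphic to an open subset of $(\cx^2)^{[n]}_\pi$, where $\omega=dz\wedge du$ and $\pi(z,u)=z$.\label{local}
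\end{corollary}
\begin{proof} Choose disjoint foliation charts around the points of $\tau^{-1}(m)$, with transverse coordinates $(\lambda,v)$. In each of them $\sigma=f(\lambda,v)\,d\lambda\wedge dv=d\lambda\wedge du$, where $u=\int f\,dv$. Since $\tau$ is proper, the charts cover $\tau^{-1}(U)$ for some neighbourhood $U$ of $m$. Apply Proposition \ref{compare} to $\rho=(\lambda,u):\tau^{-1}(U)\to\cx^2$.
\end{proof}

\begin{remark} Leaf spaces are often allowed to be non-Hausdorff. The theorem and its proof remain valid if this is permitted both for $S$ and in the definition of a simple foliation. Indeed, the points in the support of a transverse subscheme have distinct images in $\cx$, so they lie in a Hausdorff open subset $W$ of $S$. One obtains $S^{[n]}_\pi$ by gluing the manifolds $W^{[n]}_\pi$, and both \eqref{univ} and Proposition \ref{compare} are local on $M$.\label{nonH}
\end{remark}

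\section{Simplicity for each parameter is not sufficient\label{counter}}

Condition (i) of Theorem \ref{main} implies that the symplectic foliation of each $D_\lambda$ is simple. The converse fails, even if the stronger notion of simplicity is used for the $D_\lambda$.

\begin{proposition} For every $n\geq2$ there is a bi-Poisson structure on $M=\cx^{2n-1}\times\cx^\ast$, with $\Pi_1$ symplectic and $p$ a submersion, such that:
\begin{itemize}
\item[(i)] for each $\lambda\in\cx$, the symplectic leaves of $D_\lambda$ are the fibres of a submersion onto $\cx$ or $\cx^\ast$;
\item[(ii)] $M$ has no local bi-Poisson biholomorphism to any $S^{[n]}_\pi$, whether or not the surface $S$ is Hausdorff.
\end{itemize}
\end{proposition}
\begin{proof} Let $\tilde M=(\cx^2)^{[n]}_\pi$ be as in Corollary \ref{local}. Its points are the ideals $(q(z),u-r(z))$, where $q$ is monic of degree $n$ and $\deg r<n$. Thus $\tilde M\simeq\cx^{2n}$ and $p(q,r)=q$. The identity map of $\tilde M$ corresponds under \eqref{univ} to
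$$\tilde\rho:\tilde X=\{(\lambda,q,r);\ q(\lambda)=0\}\longrightarrow\cx^2,\qquad\tilde\rho(\lambda,q,r)=(\lambda,r(\lambda)).$$
This is a surjective submersion whose fibres are affine spaces. By Proposition \ref{compare}, these fibres are the leaves of the foliation of $\tilde X$.
\par
The shear $g(z,u)=(z,u+z)$ preserves $\omega$ and $\pi$, so it induces a bi-Poisson automorphism of $\tilde M$. Since $n\geq2$, this automorphism is the nontrivial translation $(q,r)\mapsto(q,r+z)$. Let $M=\tilde M/\oZ\simeq\cx^{2n-1}\times\cx^\ast$ be the quotient by the group which it generates. The bi-Poisson structure and the submersion $p$ descend to $M$.
\par
For each $\lambda$ there is a surjective submersion
$$D_\lambda\longrightarrow\cx/\lambda\oZ,\qquad[q,r]\longmapsto[r(\lambda)].$$
Its fibre over $[c]$ is the image of $\{q(\lambda)=0,\ r(\lambda)=c\}$, which is a single symplectic leaf. The target is $\cx$ for $\lambda=0$, and is isomorphic to $\cx^\ast$ otherwise. This proves (i).
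\par
If (ii) failed, then by Theorem \ref{main} and Remark \ref{nonH} the foliation $\sF$ would be defined by a submersion $X\to S$. The composition $\tilde X\to X\to S$ would be constant on the fibres of $\tilde\rho$. It would therefore equal $f\circ\tilde\rho$ for a local biholomorphism $f:\cx^2\to S$, and $\oZ$-invariance would give $f\circ g=f$. Then $f(z,0)=f(z,z)$ for all $z$, so $f$ would not be injective on any neighbourhood of the origin. This is a contradiction.
\end{proof}

\begin{remark} The leaf space of $\sF$ in this example is $\cx^2/\langle g\rangle$. The shear fixes the line $z=0$ pointwise without being the identity near it. So the leaves in $D_0$ have nontrivial holonomy in $X$, although they have none in $D_0$. It is suggested in \cite[Remark 2.9]{Bi} that stacks should replace surfaces when the foliations of the $D_\lambda$ are not simple. The example shows that surfaces can fail to suffice even when all of these foliations are simple.
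\end{remark}

\end{document}
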